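\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\def\N{{\mathbb{N}}}
\def\MA{{\mathbb{A}}}
\def\MB{{\mathbb{B}}}
\def\MM{{\mathbb{M}}}

\title{Bi-interpretability of Free and Partially Commutative Monoids with the Arithmetic: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that a free monoid of finite rank at least two is bi-interpretable with the arithmetic $\N$ and with its list superstructure $S(\N,\N)$. The same proof applies to every free partially commutative monoid $A_\Gamma$ whose graph has at least two vertices and is not a join. One equation decodes finite sequences, and one recursion then gives multiplication, a definable enumeration of the monoid, and membership in finitely generated submonoids. Kharlampovich and L\'opez stated the bi-interpretability for all non-trivial $A_\Gamma$ with trivial center. We show that it fails for every join, for instance for the direct product of two free monoids of rank two. Our proof therefore covers all the cases in which their statement is true.
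\end{abstract}

An {\em interpretation} of a structure $\MA$ in a structure $\MB$ is a surjection $\mu\colon D\to A$, with $D\subseteq B^d$ definable, under which equality and the graphs of the basic operations and relations of $\MA$ have definable preimages. Every set definable in $\MA$ then has a definable preimage, and so interpretations can be composed.

\begin{definition}\label{def:bi}
A {\em bi-interpretation} of $\MA$ and $\MB$ consists of an interpretation $\mu$ of $\MA$ in $\MB$ and an interpretation $\nu$ of $\MB$ in $\MA$ such that the map $\mu\circ\nu$ is definable in $\MA$ and the map $\nu\circ\mu$ is definable in $\MB$.
\end{definition}

The definition in \cite{KL} asks only for some definable isomorphism between each structure and its twice interpreted copy. Our positive results hold in the sense of Definition \ref{def:bi}, and our negative result holds even in this weaker sense. We use two standard facts without proof: bi-interpretability is transitive \cite[Section 2]{AKNS}, and every recursively enumerable relation on the natural numbers is definable without parameters in $\N=\langle N,+,\cdot,0,1\rangle$ (G\"odel; see \cite{Rogers}).

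Throughout, $\Gamma$ is a finite simple graph with a set $V$ of $n\geq 2$ vertices. The elements of the {\em free partially commutative monoid} $A_\Gamma$ are the words over $V$, taken up to {\em swaps} of two consecutive letters that are joined by an edge. If $V=X$ and there are no edges, we get the free monoid $\MM_X$. The graph is a {\em join} if $V$ splits into two non-empty parts such that each vertex of one part is joined to each vertex of the other.

For $\MM_X$, bi-interpretability with $\N$ goes back to Quine \cite{Quine}. The main theorem of Kharlampovich and L\'opez \cite[Theorem 3]{KL} asserts that $S(\N,\N)$ is bi-interpretable with $\MM_X$, uniformly in the parameters $X$, and with every non-trivial $A_\Gamma$ that has trivial center. The second assertion is also quoted in \cite[Theorem 21]{KMS}. {\em It is false as stated:} the $4$-cycle is a counterexample. We will prove the first assertion, and the second for all graphs that are not joins (Theorem \ref{th:bi}). We will then show that no join has the property (Theorem \ref{th:join}).

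The proof in \cite{KL} builds six families of auxiliary words and characterizes each by head, recursion and tail conditions. Here there is one family, and we never have to characterize it, because we quantify over all elements of the monoid, whether or not they are well-formed codes. Free and partially commutative monoids are treated together, and all the work is in Lemmas \ref{lm:code} and \ref{lm:rec}.

Several ingredients are borrowed. Quine \cite{Quine} separated data by runs of one letter longer than any run in the data, and used such codes to make recursions explicit. For free monoids our argument is a condensed form of his method. Separators of increasing length appear in \cite{Visser} and \cite{KL}, and \cite{KL} suggests putting all the generators into a separator. The $r$-adic numbering of words \cite{Quine,Smullyan}, Dedekind's way of defining a recursion by closed relations, and projection onto a pair of non-commuting letters \cite{Traces} are classical. What we add is the ordered, symmetric separator (\ref{eq:marker}), whose position cannot be changed by swaps, and the reduction of everything else to the single recursion (\ref{eq:w}). The obstruction for joins is the Feferman--Vaught argument \cite{FV}, which is applied to the ring $\mathbb{Z}\times\mathbb{Z}$ in \cite{AKNS}.

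\section{Interpretation of $\N$ in $\MM_X$ and $A_\Gamma$}\label{se:1}

In this section $\Gamma$ is not a join, and formulas may use the vertices as parameters. Number the vertices $x_1,\ldots,x_n$ so that
\begin{equation}\label{eq:order}
\text{each $x_j$ with $j>1$ fails to commute with some $x_l$ with $l<j$.}
\end{equation}
They can be chosen one at a time: if no remaining vertex could serve as $x_j$, then $\Gamma$ would be the join of the chosen vertices and the remaining ones. In particular, $x_1$ and $x_2$ do not commute.

Put $a=x_1$, and write $u\preceq v$ for $\exists p,q\ (v=puq)$. The submonoid $\langle a\rangle$ is defined by the formula $\bigwedge_{j>1}\neg(x_j\preceq s)$. We call the product
\begin{equation}\label{eq:marker}
[s]=x_n\cdots x_3x_2\;s\;x_2x_3\cdots x_n
\end{equation}
a {\em marker}, and we consider the formula
$$
B_{z,t}(s,u)\colon\qquad [ts]\,u\,[tsa]\preceq z .
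$$

\begin{lemma}\label{lm:code}
For any $g_0,\ldots,g_k\in A_\Gamma$ there are $z,t\in A_\Gamma$ such that, for all $i\leq k$ and all $u\in A_\Gamma$,
$$
B_{z,t}(a^i,u)\iff u=g_i .
$$
\end{lemma}

\begin{proof}
Write the $g_i$ as words and let $L$ exceed all their lengths. Put $t=a^L$, and let $z$ be represented by the word
$$
Z=[a^L]\,g_0\,[a^{L+1}]\,g_1\cdots[a^{L+k}]\,g_k\,[a^{L+k+1}] .
$$
Then $B_{z,t}(a^i,g_i)$ holds. Conversely, suppose that $B_{z,t}(a^i,u)$ holds, so that a chain of swaps takes $Z$ to a word
$$
Z'=P\,[a^{L+i}]\,u\,[a^{L+i+1}]\,Q .
$$
Number the occurrences of each generator from left to right. Along the chain every occurrence keeps its number, and occurrences of non-commuting generators never pass each other.

Let $m$ be either of the markers $[a^{L+i}]$, $[a^{L+i+1}]$. We show by induction on $j$ that {\em the number of letters $x_j$ to the left of the displayed copy of $m$ is the same in $Z$ and in $Z'$.}

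For $j=1$, erase all letters except $x_1$ and $x_2$. This turns $Z$ and $Z'$ into the same word. The middle of either copy of $m$ is flanked by $x_2$, so it becomes a maximal run of $a$'s. By the choice of $L$ there is only one maximal run of that length, and the claim follows.

For $j>1$, take $l<j$ as in (\ref{eq:order}). By induction, the first $x_l$ of $m$ is the same occurrence in $Z$ and in $Z'$. Hence it is preceded by equally many letters $x_j$ in both words. By (\ref{eq:marker}), exactly one of these lies in $m$, and the others lie to the left of $m$. This completes the induction.

It follows that $g_i$ and $u$, the parts between the two markers, consist of the same numbered occurrences. Erase all other occurrences from every word of the chain. What remains leads from $g_i$ to $u$, and each step is a swap or changes nothing. So $u=g_i$ in $A_\Gamma$.
\end{proof}

For $r\geq 1$ and a tuple $\bar y=(y_1,\ldots,y_r)$ in $A_\Gamma$, define elements $w_k=w_k(\bar y)$ by
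\begin{equation}\label{eq:w}
w_0=1,\qquad w_{ri+j}=w_i\,y_j\quad(i\geq 0,\ 1\leq j\leq r).
\end{equation}
Every positive integer has exactly one such expression $ri+j$, and $i<ri+j$, so the sequence is well defined. Its set of values is the submonoid $\langle y_1,\ldots,y_r\rangle$. For $r=1$ we have $w_k(y)=y^k$.

\begin{lemma}\label{lm:rec}
For each $r\geq 1$ there is a formula $E_r(s,v,\bar y)$ such that, for all $k$, $v$ and $\bar y$,
$$
E_r(a^k,v,\bar y)\iff v=w_k(\bar y).
$$
\end{lemma}

\begin{proof}
Given $s$ and $\bar y$, call a pair $(z,t)$ {\em closed} if
$$
B_{z,t}(1,1)\ \wedge\ \bigwedge_{j=1}^r\forall p,u\,\Big(B_{z,t}(p,u)\wedge p^ra^j\preceq s\ \to\ B_{z,t}(p^ra^j,uy_j)\Big).
$$
Let $E_r(s,v,\bar y)$ say that $B_{z,t}(s,v)$ holds for every closed pair $(z,t)$.

Take $s=a^k$. Then $p^ra^j\preceq s$ means that $p=a^i$ with $ri+j\leq k$. By induction on $i$, every closed pair satisfies $B_{z,t}(a^i,w_i)$ for all $i\leq k$. So $E_r(a^k,w_k,\bar y)$ holds. On the other hand, the pair given by Lemma \ref{lm:code} for $w_0,\ldots,w_k$ is closed by (\ref{eq:w}), and for this pair $B_{z,t}(a^k,v)$ holds only if $v=w_k$.
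\end{proof}

\begin{theorem}\label{th:int}
The map $\nu\colon a^k\mapsto k$ is an interpretation of $\N$ in $A_\Gamma$.
\end{theorem}

\begin{proof}
The domain $\langle a\rangle$ is definable. Zero and one are represented by $1$ and $a$, and addition by the product of the monoid. Finally, $v=a^{kl}$ if and only if $E_1(a^k,v,a^l)$.
\end{proof}

\section{Bi-interpretability of $\MM_X$ and $A_\Gamma$ with $S(\N,\N)$}

\subsection{Interpretation of $S(\N,\N)$ in $\N$}\label{se:list}

The list superstructure $S(\N,\N)$ has three sorts: a copy of $\N$ for entries, the finite tuples of entries, and a copy of $\N$ for positions. Its language also contains length, concatenation, membership, and the relation ``$b$ is the $i$-th entry of $\sigma$''. It is well known to be bi-interpretable with $\N$ without parameters, and we recall why.

Fix a computable bijection $\tau$ from numbers to tuples. The operations on tuples become computable on their codes, so $\tau$, together with the identity on the other two sorts, interprets $S(\N,\N)$ in $\N$. In the other direction we take the sort of positions. One composite is the identity of $\N$. The other consists of $\tau$ and the identification of positions with entries, and both are definable in $S(\N,\N)$. Indeed, position $k$ corresponds to the last entry of the tuple of length $k+1$ that starts at $0$ and increases by $1$ at each step. And $\tau(k)=\sigma$ says that $\sigma$ has the length and the entries computed from $k$.

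\subsection{Bi-interpretation}

\begin{theorem}\label{th:bi}
Let $\Gamma$ have at least two vertices and not be a join. Then $A_\Gamma$ is bi-interpretable with $\N$ and with $S(\N,\N)$, with parameters $V$. In particular, this holds for $\MM_X$ with $2\leq|X|<\infty$, with parameters $X$ and uniformly in $X$.
\end{theorem}

\begin{proof}
By Section \ref{se:list} it suffices to treat $\N$. Consider the surjection
$$
\mu\colon\N\to A_\Gamma,\qquad \mu(k)=w_k(x_1,\ldots,x_n).
$$
The word problem of $A_\Gamma$ is decidable, since swaps lead from a given word to only finitely many others. Hence the relations
$$
\mu(k)=\mu(l),\qquad \mu(k)\mu(l)=\mu(m),\qquad \mu(k)=a^l
$$
are computable, and therefore definable in $\N$. The first two, with $\mu(0)=1$, show that $\mu$ is an interpretation. The third is the graph of $\nu\circ\mu$, where $\nu$ is the interpretation from Theorem \ref{th:int}. The other composite $\mu\circ\nu\colon a^k\mapsto\mu(k)$ is defined in $A_\Gamma$ by
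$$
s\in\langle a\rangle\ \wedge\ E_n(s,v,x_1,\ldots,x_n).
$$
Thus $\mu$ and $\nu$ form a bi-interpretation. In $\MM_X$ every ordering of the basis satisfies (\ref{eq:order}), and the formulas do not depend on which ordering is used as the tuple of parameters. This is the uniformity in $X$.
\end{proof}

\begin{remark}
In $\MM_X$ one may use the shorter marker $[s]=x_2sx_2$. Lemma \ref{lm:code} is then immediate, because each marker occurs only once in $Z$. Also, $\langle a\rangle$ is defined by $sa=as$. With these choices the formulas $E_r$, and the interpretations of $\N$ and $S(\N,\N)$ in $\MM_X$, have only the parameters $x_1,x_2$ and are the same for all ranks.
\end{remark}

\subsection{The case of a join}

\begin{theorem}\label{th:join}
Let $\Gamma$ be a join with parts $V_1,V_2$, and let $b\in V_1$, $c\in V_2$. Then, even with parameters, the submonoid $\langle bc\rangle$ is not definable in $A_\Gamma$, and $A_\Gamma$ is bi-interpretable neither with $\N$ nor with $S(\N,\N)$.
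\end{theorem}

\begin{proof}
We have $A_\Gamma=M_1\times M_2$, where $M_i=\langle V_i\rangle$. Call a subset of $A_\Gamma^d=M_1^d\times M_2^d$ a {\em rectangle} if it has the form $P\times Q$ with $P\subseteq M_1^d$ and $Q\subseteq M_2^d$. An equation with parameters holds exactly when it holds in both factors, so it defines a rectangle. Finite unions of rectangles are closed under Boolean operations and under the projections $A_\Gamma^{d+1}\to A_\Gamma^d$. Hence every definable set is a finite union of rectangles. The set $\langle bc\rangle=\{(b^k,c^k)\mid k\geq 0\}$ is infinite, and a rectangle contained in it has at most one point. So it is not definable.

Now let $\MB$ be $\N$ or $S(\N,\N)$. By G\"odel coding one can quantify in $\MB$ over finite sequences of its elements. So, in any monoid interpreted in $\MB$, the set of powers of an element $g$ is definable in $\MB$ with parameters. It consists of the last terms of the sequences that start with $1$ and in which each term is the previous one times $g$.

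Suppose that $A_\Gamma$ and $\MB$ were bi-interpretable, and let $\theta$ be a definable isomorphism from $A_\Gamma$ to its twice interpreted copy. The set of powers of $\theta(bc)$ would be definable in the copy of $\MB$ interpreted in $A_\Gamma$, and hence in $A_\Gamma$. Its preimage $\langle bc\rangle$ under $\theta$ would be definable as well, a contradiction.
\end{proof}

The $4$-cycle is a join, and its monoid is the direct product of two free monoids of rank two, which has trivial center. This is the counterexample to the second statement of \cite[Theorem 3]{KL}. Since $\langle bc\rangle$ is not definable, it also contradicts the second statement of \cite[Theorem 4]{KL}. Theorems \ref{th:bi} and \ref{th:join} give the exact condition.

\begin{cor}
For a finite graph $\Gamma$ with at least two vertices, $A_\Gamma$ is bi-interpretable with $S(\N,\N)$, with parameters, if and only if $\Gamma$ is not a join.
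\end{cor}

For joins with trivial center, all that is missing is a way to compare lengths in different factors.

\begin{cor}
Let $A_\Gamma$ have trivial center. Then, with parameters $V$, the structures $A_\Gamma$ and $\N$ are interpretable in each other, and the expansion of $A_\Gamma$ by the predicate $|u|=|v|$ is bi-interpretable with $\N$ and with $S(\N,\N)$.
\end{cor}

\begin{proof}
The connected components of the complement of $\Gamma$ give a decomposition $A_\Gamma=M_1\times\cdots\times M_d$. No component is a single vertex, as that vertex would be central. So Theorem \ref{th:bi} applies to each $M_i$; let $a_i$ and $\mu_i$ be the corresponding letter and enumeration. Each $M_i$ is definable, by forbidding the other generators as factors. Hence $a_1^k\mapsto k$ interprets $\N$ in $A_\Gamma$, and the maps $a_i^k\mapsto\mu_i(k)$ are definable in $A_\Gamma$.

The computable map $(k_1,\ldots,k_d)\mapsto\mu_1(k_1)\cdots\mu_d(k_d)$ interprets $A_\Gamma$, with its length predicate, in $\N$. The composite on the side of $\N$ is computable, hence definable. The other composite is $(a_1^{k_1},\ldots,a_1^{k_d})\mapsto\mu_1(k_1)\cdots\mu_d(k_d)$. It is definable in the expansion, because the length predicate defines the maps $a_1^k\mapsto a_i^k$.
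\end{proof}

\section{Definability of finitely generated submonoids}

In \cite{KL} the membership formula is obtained from the bi-interpretation and Matiyasevich's theorem. Here it can be read off from Lemma \ref{lm:rec}.

\begin{theorem}
Let $\Gamma$ have at least two vertices and not be a join. For each $r\geq 1$, the relation $v\in\langle y_1,\ldots,y_r\rangle$ is definable in $A_\Gamma$ with parameters $V$. So is every recursively enumerable subset of $A_\Gamma$.
\end{theorem}

\begin{proof}
The relation is defined by $\exists s\,\big(s\in\langle a\rangle\wedge E_r(s,v,\bar y)\big)$. If $R\subseteq A_\Gamma$ is recursively enumerable, then $\mu^{-1}(R)$ is definable in $\N$. So $\{a^k\mid\mu(k)\in R\}$ is definable in $A_\Gamma$, and $R$ is its image under the definable map $\mu\circ\nu$.
\end{proof}

\end{document}
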